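\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\tikzset{midarrow/.style={decoration={markings,
  mark=at position 0.5 with {\arrow{>}}},postaction={decorate}}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\defeq}{\mathrel{\mathop{:}}=}

\begin{document}

\title[The second homology of the Basilica Thompson group]{The Basilica Thompson group has infinitely generated second homology}
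\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Witzel and Zaremsky that the Basilica Thompson group is neither finitely presented nor of type $\FP_2$. An explicit sequence of $2$-cocycles, built from one-sided derivatives, shows that its second homology has infinite rank.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

The \emph{Basilica Thompson group} $T_B$ (see Definition~\ref{def:T_B}) is an analogue of Thompson's group $T$ that acts on the Julia set of $z^2-1$. It is due to J.~Belk and B.~Forrest \cite{BF15}, who proved that it is finitely generated and virtually simple, and conjectured that it has no finite presentation. S.~Witzel and M.~Zaremsky \cite{WZ19} confirmed this by showing that $T_B$ is not of type $\FP_2$. We give an elementary proof of their result, in a stronger form:

\begin{theorem*}
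The abelian group $H_2(T_B;\Z)$ has infinite rank. In particular, $T_B$ is neither of type $\FP_2$ nor finitely presented.
\end{theorem*}

The proof in \cite{WZ19}, which is the only earlier one we know of, studies sublevel sets in a $\operatorname{CAT}(0)$ cube complex by means of Brown's criterion, discrete Morse theory and a nerve lemma. Ours is a computation with the chain rule. The Basilica contains a tree of circles, and an element of $T_B$ is an isometry on all but finitely many of them. For two circles at distance $n$ we multiply logarithms of slopes at the points where the circles face each other. Summing over all such pairs gives a $2$-cocycle $\omega_n$, and evaluating on commuting elements shows that the classes of the $\omega_n$ are linearly independent.

To our knowledge the cocycles and the statement about $H_2$ are new, but the ingredients have precedents. The piecewise linear action on circles appears in \cite[Section~6]{BF15}, and the tree is studied by Neretin \cite{Ner23}. The formula for $\omega_n$ is akin to the discrete Godbillon--Vey cocycle of Ghys and Sergiescu \cite{GS87}, in which both slopes are taken on the same circle. Two circles joined by a long chain also underlie the choice of walls in \cite{WZ19}. That infinitely many orbits of pairs can obstruct finiteness properties is familiar from wreath products \cite{Cor06,BCK15}, and Le~Boudec \cite{LB16} has a related non-presentability result for groups acting on locally finite trees with almost prescribed local action.

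The homology of $T$ is computed in full in \cite{GS87}, while for $T_B$ we only obtain a lower bound in one degree. This leaves the following:

\begin{question*}
What is the homology of $T_B$?
\end{question*}

\section{Background}\label{sec:background}

We first recall the definition of $T_B$ from \cite[Section~1]{BF19}, with edges labeled as in \cite{WZ19}. We then describe how $T_B$ acts on the circles of the Basilica.

\subsection{The group}

Let $G_0$ be the directed graph with two vertices $x$ and $y$, a loop $a$ at $x$, an edge $b$ from $x$ to $y$, a loop $c$ at $y$, and an edge $d$ from $y$ to $x$.

\begin{definition}[Expansion]
Let $\varepsilon$ be an edge from $v$ to $w$ in a directed graph $E$, where $v=w$ is allowed. The graph $E\lhd\varepsilon$ has, in place of $\varepsilon$, a new vertex $\varepsilon4$ and three new edges: $\varepsilon1$ from $v$ to $\varepsilon4$, a loop $\varepsilon2$ at $\varepsilon4$, and $\varepsilon3$ from $\varepsilon4$ to $w$. An \emph{expansion} is a graph obtained from $G_0$ in finitely many such steps.
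\end{definition}

From now on an \emph{edge} is an edge of some expansion, that is, one of the letters $a,b,c,d$ followed by a finite word in $1,2,3$. The loops are $a$, $c$ and the edges ending in $2$. We write $\bar1=111\cdots$ and $\bar3=333\cdots$.

\begin{definition}[Limit space]
The \emph{Basilica} $X$ is the quotient of $\{a,b,c,d\}\times\{1,2,3\}^\N$ by the equivalence relation whose non-trivial classes are
\[
\{d\bar3,\,a\bar1,\,a\bar3,\,b\bar1\},\qquad
\{b\bar3,\,c\bar1,\,c\bar3,\,d\bar1\},\qquad
\{\varepsilon1\bar3,\,\varepsilon2\bar1,\,\varepsilon2\bar3,\,\varepsilon3\bar1\}\quad(\varepsilon\text{ an edge}).
\]
We identify these classes with the vertices $x$, $y$ and $\varepsilon4$ respectively. (This explicit form of the gluing relation is given in \cite[Section~1.2]{BF19}.)
\end{definition}

\begin{definition}[The group $T_B$]\label{def:T_B}
A \emph{graph pair diagram} $(E_-,E_+,\varphi)$ consists of two expansions and an isomorphism $\varphi\colon E_-\to E_+$ of directed graphs. It defines a homeomorphism of $X$ by
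\begin{equation}\label{eq:prefix}
[\varepsilon\zeta]\mapsto[\varphi(\varepsilon)\zeta]
\qquad\text{for $\varepsilon$ an edge of $E_-$ and $\zeta\in\{1,2,3\}^\N$.}
\end{equation}
These homeomorphisms form a group under composition \cite[Sections~1.3 and~1.4]{BF19}, the \emph{Basilica Thompson group} $T_B$.
\end{definition}

\subsection{The tree of circles}

We identify an edge $\varepsilon$ with the subset $\{[\varepsilon\zeta]\mid\zeta\in\{1,3\}^\N\}$ of $X$. Reading $\zeta$ as a binary expansion, with $1$ and $3$ standing for the digits $0$ and $1$, parametrizes this set by $[0,1]$, from the initial to the terminal vertex of $\varepsilon$. Indeed, apart from the two ends of a loop, the only identifications among these sequences are $\varepsilon u1\bar3\sim\varepsilon u3\bar1$, as for binary expansions. In this way every expansion $E$ becomes a subspace of $X$. The edges $\varepsilon1$ and $\varepsilon3$ are the two halves of $\varepsilon$, so the space $E\lhd\varepsilon$ is just $E$ with the loop $\varepsilon2$ attached at the midpoint of $\varepsilon$.

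Give length $1$ to $b$, to $d$ and to every loop, and give $\varepsilon1$ and $\varepsilon3$ half the length of $\varepsilon$. We measure arc length so that the above parametrizations have constant speed.

\begin{definition}[Circle]
A \emph{circle} is a subset of $X$ that is either $b\cup d$ or a loop. It is equipped with arc length and is oriented by the direction of its edges.
\end{definition}

Every expansion is built from $b\cup d$ by attaching circles one at a time, each at a single point that so far lay on only one circle. This has two consequences. First, the embedded cycles of an expansion are exactly the circles it contains. Second, declaring distinct circles adjacent when they meet turns the set of all circles into a tree. We write $\dist$ for the distance in this tree. For circles $C\ne D$ let $p(C,D)\in C$ be the point where $C$ meets the next circle on the geodesic from $C$ to $D$.

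\begin{lemma}[Action on circles]\label{lem:action}
Let $g\in T_B$ have diagram $(E_-,E_+,\varphi)$. Then $g$ maps each circle $C$ onto a circle by an orientation-preserving piecewise linear homeomorphism whose slopes are powers of $2$. This map is an isometry unless $C\subseteq E_-$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be an edge of $E_-$ and $u$ a finite, possibly empty, word in $1,2,3$. By \eqref{eq:prefix}, $g$ maps $\varepsilon u$ onto $\varphi(\varepsilon)u$ respecting the parametrizations. Its slope there is the ratio of the two lengths, a power of $2$. A circle contained in $E_-$ is an embedded cycle, so it is mapped edge by edge onto an embedded cycle of $E_+$, which is a circle. Any other circle is a loop of the form $\varepsilon u2$. It is mapped onto the loop $\varphi(\varepsilon)u2$, and both have length $1$.
\end{proof}

Since $T_B$ acts on $X$ by bijections that permute the circles, it acts on the tree by automorphisms. Hence it preserves $\dist$, and $g(p(C,D))=p(gC,gD)$. We say that $g$ \emph{distorts} $C$ if $g\colon C\to gC$ is not an isometry. By the lemma, each $g$ distorts only finitely many circles.

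\begin{example}[Distorting one circle]\label{ex:f}
Let $\varepsilon$ be an edge of an expansion $E$. In both $E\lhd\varepsilon\lhd\varepsilon1$ and $E\lhd\varepsilon\lhd\varepsilon3$ it has become a directed path of three edges with a loop at each of the two inner vertices. So there is an isomorphism from the first graph to the second given by
\[
\varepsilon11\mapsto\varepsilon1,\qquad
\varepsilon12\mapsto\varepsilon2,\qquad
\varepsilon13\mapsto\varepsilon31,\qquad
\varepsilon2\mapsto\varepsilon32,\qquad
\varepsilon3\mapsto\varepsilon33
\]
and by the identity on all other edges. The resulting element $f_\varepsilon\in T_B$ maps $\varepsilon$ to itself with slopes $2$, $1$, $1/2$, in this order, and fixes the other edges of $E$ pointwise. It is an isometry on the loops $\varepsilon12$ and $\varepsilon2$. With Lemma~\ref{lem:action} it follows that the only circle distorted by $f_\varepsilon$ is the one containing $\varepsilon$.
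\end{example}

\section{Proof}\label{sec:proof}

The proof consists of two computations: Lemma~\ref{lem:cocycle} provides cocycles on $T_B$, and Lemma~\ref{lem:evaluate} evaluates them. We begin with the standard criterion to which they will be applied. Recall that a \emph{$2$-cocycle} on a group $\Gamma$ is a map $\omega\colon\Gamma\times\Gamma\to\Z$ such that
\begin{equation}\label{eq:cocycle}
\omega(gh,k)-\omega(h,k)=\omega(g,hk)-\omega(g,h)\qquad\text{for all }g,h,k\in\Gamma.
\end{equation}

\begin{lemma}\label{lem:criterion}
Suppose that a group $\Gamma$ has $2$-cocycles $\omega_n$ and pairs of commuting elements $(g_m,h_m)$, for $m,n\ge1$, such that $\omega_n(g_m,h_m)\ne\omega_n(h_m,g_m)$ if and only if $m=n$. Then $H_2(\Gamma;\Z)$ has infinite rank, and $\Gamma$ is not of type $\FP_2$.
\end{lemma}

\begin{proof}
We compute homology with the bar complex \cite[Section~II.3]{Bro82}, where
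\[
\partial[g|h]=[h]-[gh]+[g]\qquad\text{and}\qquad
\partial[g|h|k]=[h|k]-[gh|k]+[g|hk]-[g|h].
\]
By the first formula $z_m\defeq[g_m|h_m]-[h_m|g_m]$ is a cycle. By the second, $\omega_n$ induces a homomorphism $H_2(\Gamma;\Z)\to\Z$. It is non-zero on the class of $z_m$ exactly when $m=n$, so these classes are linearly independent.

If $\Gamma$ were of type $\FP_2$, then $\Z$ would have a projective $\Z\Gamma$-resolution $P_*$ with $P_2$ finitely generated. The group $H_2(\Gamma;\Z)$ would then be a subquotient of the finitely generated abelian group $\Z\otimes_{\Z\Gamma}P_2$, and so would have finite rank.
\end{proof}

Let $g\in T_B$ and let $C\ne D$ be circles. Define integers
\begin{align*}
\lambda^+_g(C,D)&\defeq\log_2\big(\text{slope of $g|_C$ just after $p(C,D)$}\big),\\
\lambda^-_g(C,D)&\defeq\log_2\big(\text{slope of $g|_C$ just before $p(C,D)$}\big),
\end{align*}
where ``after'' and ``before'' refer to the orientation of $C$. Both vanish unless $g$ distorts $C$. Any $h\in T_B$ preserves orientations and takes $p(C,D)$ to $p(hC,hD)$, so the chain rule gives
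\begin{equation}\label{eq:chain}
\lambda^\pm_{gh}(C,D)=\lambda^\pm_g(hC,hD)+\lambda^\pm_h(C,D).
\end{equation}
For $n\ge1$ and $g,h\in T_B$ we now put
\begin{equation}\label{eq:omega}
\omega_n(g,h)\defeq\sum_{\dist(C,D)=n}\lambda^+_g(hC,hD)\,\lambda^-_h(D,C),
\end{equation}
summing over ordered pairs of circles. Note that $C$ and $D$ change places in the second factor. As a result, a term can be non-zero only if $g$ distorts $hC$ and $h$ distorts $D$. This leaves finitely many choices for both $C$ and $D$, so the sum is finite.

\begin{lemma}[Cocycles]\label{lem:cocycle}
Each $\omega_n$ is a $2$-cocycle on $T_B$.
\end{lemma}

\begin{proof}
Let $g,h,k\in T_B$. All sums below run over the pairs $(C,D)$ at distance $n$. The sum
\[
S\defeq\sum\lambda^+_g(hkC,hkD)\,\lambda^-_k(D,C)
\]
is finite for the same reason as \eqref{eq:omega}. Applying \eqref{eq:chain} to $\lambda^+_{gh}(kC,kD)$ and to $\lambda^-_{hk}(D,C)$ we get
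\begin{align*}
\omega_n(gh,k)&=S+\sum\lambda^+_h(kC,kD)\,\lambda^-_k(D,C)=S+\omega_n(h,k),\\
\omega_n(g,hk)&=S+\sum\lambda^+_g(hkC,hkD)\,\lambda^-_h(kD,kC)=S+\omega_n(g,h).
\end{align*}
The last equality holds because $k$ permutes the pairs at distance $n$. Thus both sides of \eqref{eq:cocycle} equal $S$.
\end{proof}

It remains to find commuting elements. Let $C_0\defeq b\cup d$, and for $m\ge1$ let $C_m$ be the loop $a2^{m-1}$, where $2^{m-1}$ denotes the word consisting of $m-1$ letters $2$. These circles are distinct and each $C_m$ is attached to $C_{m-1}$, so they form a ray in the tree. Hence $\dist(C_0,C_m)=m$. Moreover $p(C_0,C_m)=x$ is the initial vertex of $b$, while $p(C_m,C_0)$ is the base vertex of the loop $a2^{m-1}$, which is the terminal vertex of its second half $a2^{m-1}3$; see Figure~\ref{fig:chain}. In the notation of Example~\ref{ex:f} let
\[
s\defeq f_b\qquad\text{and}\qquad t_m\defeq f_{a2^{m-1}3}.
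\]

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.15]
\draw (0,0) circle (1);
\draw (-2,0) circle (1);
\draw (-4,0) circle (1);
\draw (-6,0) circle (1);
\draw[line width=2pt,midarrow] (-1,0) arc (180:360:1);
\draw[line width=2pt,midarrow] (-7,0) arc (180:360:1);
\fill (-1,0) circle (2.5pt);
\fill (-5,0) circle (2.5pt);
\node at (0,0) {$C_0$};
\node at (-2,0) {$C_1$};
\node at (-4,0) {$C_2$};
\node at (-6,0) {$C_3$};
\node at (0,-1.4) {$b$};
\node at (-6,-1.4) {$a223$};
\draw[dotted] (-1,0) -- (-1,1.15) node[above] {$p(C_0,C_3)$};
\draw[dotted] (-5,0) -- (-5,1.15) node[above] {$p(C_3,C_0)$};
\end{tikzpicture}
\caption{The case $m=3$. The edges defining $t_3$ and $s$ are drawn in bold.}
\label{fig:chain}
\end{figure}

\begin{lemma}[Commuting pairs]\label{lem:evaluate}
Let $m,n\ge1$. The elements $s$ and $t_m$ commute, and
\[
\omega_n(t_m,s)=0,\qquad
\omega_n(s,t_m)=\begin{cases}-1&\text{if }m=n,\\ 0&\text{if }m\ne n.\end{cases}
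\]
\end{lemma}

\begin{proof}
The prefix replacements defining $s$ only alter sequences that begin with $b$, those defining $t_m$ only alter sequences that begin with $a$, and none of them changes the first letter. So $s$ and $t_m$ commute.

By Example~\ref{ex:f}, both elements map each of $C_0$ and $C_m$ to itself, $s$ distorts only $C_0$, and $t_m$ distorts only $C_m$. Hence the only pair $(C,D)$ that can contribute to $\omega_n(s,t_m)$ is $(C_0,C_m)$, and the only one that can contribute to $\omega_n(t_m,s)$ is $(C_m,C_0)$. Both sums therefore vanish if $n\ne m$.

On $C_0$, the element $s$ has slope $1$ just before $p(C_0,C_m)$ and slope $2$ just after it. On $C_m$, the element $t_m$ has slope $1/2$ just before $p(C_m,C_0)$ and slope $1$ just after it. Thus
\begin{align*}
\omega_m(s,t_m)&=\lambda^+_s(C_0,C_m)\,\lambda^-_{t_m}(C_m,C_0)=1\cdot(-1)=-1,\\
\omega_m(t_m,s)&=\lambda^+_{t_m}(C_m,C_0)\,\lambda^-_s(C_0,C_m)=0\cdot0=0.\qedhere
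\end{align*}
\end{proof}

Together these lemmas give the theorem from the introduction.

\begin{theorem}
The abelian group $H_2(T_B;\Z)$ has infinite rank. In particular, $T_B$ is neither of type $\FP_2$ nor finitely presented.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:cocycle} and~\ref{lem:evaluate}, the maps $\omega_n$ and the pairs $(s,t_m)$ satisfy the hypotheses of Lemma~\ref{lem:criterion}. So $H_2(T_B;\Z)$ has infinite rank and $T_B$ is not of type $\FP_2$. Since finitely presented groups are of type $\FP_2$ \cite[Chapter~VIII]{Bro82}, it is not finitely presented.
\end{proof}

\end{document}
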